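\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\def\OO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Prym-Brill-Noether loci of double covers with many branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted Prym-Brill-Noether loci of a ramified double cover have an expected
dimension, found by Kanev, which is known to be attained by general covers with very
few branch points. We compute the dimension of all these loci for a general double
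cover of a general curve of genus $g$ with at least $3g-3$ branch points. The expected
value is correct for small rank and wrong for large rank, and we determine exactly
where the corresponding Petri map fails to be injective.
\end{abstract}

\maketitle

\section{Introduction}

Prym-Brill-Noether theory asks how the special linear series on a curve with an
involution are distributed along its Prym variety. Let $C$ be a smooth complex
projective curve of genus $g\geq 2$, and let $\pi:X\to C$ be the double cover given by
a reduced divisor $B$ of degree $2k>0$ and a line bundle $\eta$ with
$\eta^2=\OO_C(B)$. The variety
$$P_\pi:=\{L\in \Pic^{2g-2+k}(X):\ \Nm(L)=K_C\otimes \eta\}$$
is a translate of the Prym variety and has dimension $g+k-1$. For $r\geq 0$ it contains
the \emph{twisted Prym-Brill-Noether locus}
$$V^r(\pi):=\{L\in P_\pi:\ h^0(X,L)\geq r+1\}.$$
Kanev \cite{Ka} showed that every component of $V^r(\pi)$ has codimension at most
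$\binom{r+2}{2}$. The counterpart of the Brill-Noether theorem would thus be that
\begin{equation}\label{expected}
\dim V^r(\pi)=g+k-1-\binom{r+2}{2}
\end{equation}
for a general cover. Here and below, a locus of negative dimension is empty.

For \'etale covers and line bundles of norm $K_C$, the analogous statement is due to
Welters \cite{We} and Bertram \cite{Be}. Bud \cite{Bu} proved (\ref{expected}) by
degeneration for covers with very few branch points ($k\leq 2$). Covers of curves of
fixed gonality are studied in \cite{Je}, \cite{HP}. As far as we know, the dimension of
$V^r(\pi)$ has not been determined for larger $k$. We prove:

\begin{thm}\label{main}
Let $C$ be a general curve of genus $g\geq 2$ and $\pi:X\to C$ a general double cover
with $2k\geq 3g-3$ branch points. Then for every $r\geq 0$,
\begin{equation}\label{true}
\dim V^r(\pi)=\max\Bigl\{g+k-1-\binom{r+2}{2},\ \ k-2r-2\Bigr\}.
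\end{equation}
\end{thm}

The second number exceeds the first precisely when $g<\binom{r}{2}$. In that case, the
components of maximal dimension consist of line bundles $\pi^*M(D)$, where
$\deg M=g+r$ and $D$ is effective. Line bundles of this shape are familiar from
Mumford's analysis of the singularities of the Prym theta divisor \cite{Mum}. They
violate (\ref{expected}) on \emph{every} cover with $g<\binom{r}{2}$ and $k\geq 2r+2$.

The infinitesimal structure of $V^r(\pi)$ is governed by the Petri map
$$\mu_L:\Sym^2H^0(X,L)\to H^0(C,K_C\otimes\eta)=T_L^\vee P_\pi,
\qquad u^2\mapsto \Nm(u).$$
We compute its kernel at every point of the Prym variety.

\begin{thm}\label{petri}
Keep the hypotheses of Theorem \ref{main}, and let $L\in P_\pi$ be arbitrary. If
$\pi_*L$ is semistable, then $\mu_L$ is injective. Otherwise, denoting by
$M\subset \pi_*L$ the destabilizing line subbundle, one has
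$$\Ker(\mu_L)=\Ker\bigl\{\Sym^2H^0(C,M)\to H^0(C,M^2)\bigr\}.$$
\end{thm}

Both results are proved without degenerating the cover. As in Lazarsfeld's proof of the
Petri theorem \cite{La}, we trade line bundles on a moving curve for vector bundles on a
fixed variety, and then use generic smoothness. Here the vector bundle is $\pi_*L$, which
has rank two and canonical determinant. We show that, when the branch points are allowed
to move, the assignment $L\mapsto\pi_*L$ is smooth, even at unstable bundles, provided
no nonzero quadratic differential on $C$ vanishes along $B$. The argument then splits in
two. Semistable bundles are controlled by a theorem of Teixidor i Bigas \cite{Te2}.
Unstable bundles are extensions of line bundles, and we count their parameters.

This count also produces further components of $V^r(\pi)$, one for each suitable index
of speciality of $M$.

\begin{thm}\label{components}
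Fix $g\geq 2$ and $r\geq 5$, and let $\pi$ be a general double cover of a general curve
of genus $g$, with $k$ sufficiently large in terms of $g$ and $r$. For every integer $s$
such that
$$0\leq 2s\leq r,\qquad s(r+1-s)\leq g,\qquad
\gamma_s:=g+2r+1+\frac{s(2r-5-s)}{2}<\binom{r+2}{2},$$
the locus $V^r(\pi)$ has an irreducible component of codimension $\gamma_s$ in $P_\pi$.
\end{thm}

For instance, if $r=8m$ and $g=8m^2$, then all $s\leq m$ are allowed, and $V^r(\pi)$ has
components of at least $m+1$ different dimensions.

Our method falls short of covering all $k$. For $2k<3g-3$ it gives (\ref{true}) only
when the right hand side is at least $3g-4-2k$, see Theorem \ref{allk}. We do not know
whether (\ref{true}) holds in all the remaining cases with $k\geq 3$.

\section{Prym varieties and bundles of rank two}\label{sec:prym}

In this section the curve $C$ of genus $g\geq 2$ is arbitrary. We write $\iota$ for the
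involution of $X$, and $\ad(E)$ for the sheaf of traceless endomorphisms of a bundle $E$.
Let $\Bun$ be the stack of rank two bundles $E$ on $C$ endowed with an isomorphism
$\det E\cong K_C$. It is smooth of dimension $3g-3$, and first order deformations of $E$
are classified by $H^1(C,\ad(E))$.

The pairs $(\eta,B)$ with $\deg B=2k$ form a smooth irreducible variety $\cR$. After
replacing $\cR$ by a connected \'etale cover of a dense open subset, we may assume that
it carries a family of double covers with a Poincar\'e bundle. Let $\cP\to\cR$ be the
smooth family with fibres $P_\pi$. Since $\det \pi_*L=\Nm(L)\otimes\eta^{-1}$, taking
direct images defines, locally on $\cP$, a morphism
$$\tau:\cP\to\Bun,\qquad (\pi,L)\mapsto \pi_*L.$$

We use the spectral correspondence of \cite{Hi}, \cite{BNR}. For $L\in P_\pi$ and
$E:=\pi_*L$, the action of the summand $\eta^{-1}$ of $\pi_*\OO_X$ is a map
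$\varphi:E\to E\otimes\eta$. In a suitable local frame it has the matrix
$\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$, where $b$ is an equation
of $B$. Hence $\varphi$ is traceless and vanishes nowhere, and it defines an exact
sequence of vector bundles
\begin{equation}\label{Q}
0\to\eta^{-1}\stackrel{\varphi}{\longrightarrow}\ad(E)\to Q\to 0.
\end{equation}
The trace form identifies $Q^\vee$ with the orthogonal complement
$\varphi^\perp\subset\ad(E)$. Conversely, a traceless map $\varphi:E\to E\otimes \eta$
whose determinant has simple zeros makes $E$ the direct image of a line bundle on the
double cover $z^2=-\det\varphi$.

\begin{lem}\label{obstruction}
There is an isomorphism
$H^1(C,Q\otimes\eta)^\vee\cong H^0(X,L^2\otimes\pi^*\eta^{-2})$.
\end{lem}

\begin{proof}
For a traceless local endomorphism $\chi$ of $E$, one has
$\varphi\chi+\chi\varphi=\tr(\varphi\chi)\cdot\mathrm{id}$. Moreover, an endomorphism
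which anticommutes with $\varphi$ is traceless, because $\varphi$ is generically
invertible. So $\varphi^\perp$ is the sheaf of endomorphisms anticommuting with
$\varphi$. These are the $\iota$-semilinear endomorphisms of $L$, hence
$Q^\vee\cong\pi_*(L\otimes\iota^*L^{-1})$. By Serre duality,
$$H^1(C,Q\otimes\eta)^\vee\cong
H^0\bigl(X,L\otimes\iota^*L^{-1}\otimes\pi^*(K_C\otimes\eta^{-1})\bigr).$$
It remains to substitute $L\otimes\iota^*L=\pi^*\Nm(L)=\pi^*(K_C\otimes\eta)$.
\end{proof}

We therefore introduce the closed subset
$$Z_\pi:=\{L\in P_\pi:\ H^0(X,L^2\otimes\pi^*\eta^{-2})\neq 0\}.$$

\begin{prop}\label{smooth}
The morphism $\tau$ is smooth at every point $(\pi,L)$ with $L\notin Z_\pi$.
\end{prop}

\begin{proof}
As $\cP$ and $\Bun$ are smooth, it suffices to lift each first order deformation
$E_\epsilon$ of $E=\pi_*L$ with fixed determinant. The obstruction to extending the
subbundle (\ref{Q}) to $\ad(E_\epsilon)$ lies in $H^1(C,Q\otimes\eta)$, which vanishes
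by Lemma \ref{obstruction}. We obtain a deformation $\eta_\epsilon$ of $\eta$ and a
traceless map $\varphi_\epsilon:E_\epsilon\to E_\epsilon\otimes\eta_\epsilon$ extending
$\varphi$.

The equation $z^2=-\det\varphi_\epsilon$ defines a deformation $\pi_\epsilon$ of the
cover. By Cayley-Hamilton, $E_\epsilon=(\pi_\epsilon)_*L_\epsilon$ for a sheaf
$L_\epsilon$ on which $z$ acts as $\varphi_\epsilon$. This sheaf is flat over
$\mathbb C[\epsilon]$ and restricts to $L$, so it is a line bundle. Its norm is
$\det (E_\epsilon)\otimes\eta_\epsilon=K_C\otimes\eta_\epsilon$. Thus
$(\pi_\epsilon,L_\epsilon)$ is a tangent vector to $\cP$ mapping to $E_\epsilon$.
\end{proof}

\begin{lem}\label{Z}
One has $\dim Z_\pi\leq\dim|K_C^2(-B)|$. For general $B$, it follows that
$\dim Z_\pi\leq 3g-4-2k$. In particular $Z_\pi$ is empty if $2k\geq 3g-3$.
\end{lem}

\begin{proof}
The norm of $L^2\otimes\pi^*\eta^{-2}$ equals $K_C^2(-B)$. So each divisor
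$D\in|L^2\otimes\pi^*\eta^{-2}|$ satisfies $\pi_*D\in|K_C^2(-B)|$. Finitely many
effective divisors $D$ have a given direct image, and $D$ determines $L$ up to
$2$-torsion. This proves the first assertion. General points impose independent
conditions on the $(3g-3)$-dimensional space $H^0(C,K_C^2)$ until it is exhausted, which
gives the rest.
\end{proof}

For a locally closed substack $\cS\subset\Bun$, we set
$P_\pi(\cS):=\{L\in P_\pi\setminus Z_\pi:\pi_*L\in\cS\}$.

\begin{cor}\label{transverse}
Let $\cS\subset\Bun$ be a smooth locally closed substack of pure codimension $\gamma$,
and let $\pi$ be general. Then $P_\pi(\cS)$ is empty or of pure codimension $\gamma$ in
$P_\pi$, and $\tau|_{P_\pi}$ is transverse to $\cS$ at each point of $P_\pi(\cS)$.
\end{cor}

\begin{proof}
Let $\cP^\circ\subset\cP$ be the open complement of the union of the sets $Z_\pi$. By
Proposition \ref{smooth}, the preimage $Y\subset\cP^\circ$ of $\cS$ is empty or smooth
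of pure codimension $\gamma$. The projection $Y\to\cR$ is smooth over a dense open
subset. Over this subset, $T\cP=TY+TP_\pi$ at each point of $Y$. Both assertions follow,
the second by applying the surjective differential of $\tau$.
\end{proof}

\section{Sections of bundles with canonical determinant}\label{sec:bundles}

From here on, $C$ is general. For $E\in\Bun$ one has $\Sym^2E\cong\ad(E)\otimes K_C$,
so there is a multiplication map
$$\nu_E:\Sym^2H^0(C,E)\to H^0(C,\Sym^2E)=H^1(C,\ad(E))^\vee.$$
A first order deformation of $E$ preserves all sections if and only if it is annihilated
by the image of $\nu_E$. Furthermore, near a bundle with $h^0(C,E)=n$, the locus of
bundles with $n$ sections is cut out by the entries of a symmetric $n\times n$ matrix,
whose differentials span the image of $\nu_E$. We refer to \cite{Muk}, \cite{BF} for
these facts. The generality of $C$ enters only through the following known results.

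\begin{thm}\label{known}
A general curve $C$ of genus $g$ has the following properties.
\begin{enumerate}
\item {\rm (\cite{Gi}, \cite{ACGH})} For every line bundle $M$, the map
$H^0(M)\otimes H^0(K_C\otimes M^{-1})\to H^0(K_C)$ is injective. For $a,s\geq 0$, the
locus of $M\in\Pic^{g-1+a}(C)$ with $h^1(M)=s$ is nonempty if and only if
$s(a+s)\leq g$, and it is then smooth of pure dimension $g-s(a+s)$.
\item {\rm (\cite{Te1})} For every line bundle $N$ of degree at most $g+1$, the map
$\Sym^2H^0(N)\to H^0(N^2)$ is injective.
\item {\rm (\cite{Te2})} For every semistable $E\in\Bun$, the map $\nu_E$ is injective.
\end{enumerate}
\end{thm}

By (3), the substack $\cS_n\subset\Bun$ of semistable bundles with $h^0(C,E)=n$ is empty
or smooth of pure codimension $\binom{n+1}{2}$.

An unstable bundle $E\in\Bun$ has a unique Harder-Narasimhan extension
\begin{equation}\label{HN}
0\to M\to E\to N\to 0,\qquad N=K_C\otimes M^{-1},\quad \deg M=g-1+a,\quad a\geq 1.
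\end{equation}
Put $s:=h^1(M)=h^0(N)$, and let $t\leq s$ be the dimension of the image of
$H^0(E)\to H^0(N)$. We call $(a,s,t)$ the \emph{type} of $E$. Since $h^0(M)=a+s$, we
have
$$h^0(C,E)=a+s+t.$$
Let $\cS_{a,s,t}\subset\Bun$ be the locally closed substack of bundles of this type.

\begin{lem}\label{count}
For $a\geq 1$ and $0\leq t\leq s$, the stack $\cS_{a,s,t}$ is nonempty if and only if
$s(a+s)\leq g$. It is then smooth of pure codimension
$$\gamma(a,s,t):=g-1+2a+s(a+s)+\binom{t+1}{2}.$$
\end{lem}

\begin{proof}
The Harder-Narasimhan stratum of index $a$ is the stack of extensions (\ref{HN}). It is
smooth over the stack of line bundles $M$, of relative dimension
$-\chi(M\otimes N^{-1})=g-1-2a$. By Theorem \ref{known} (1), the line bundles with
$h^1(M)=s$ exist precisely when $s(a+s)\leq g$. Taking their automorphisms into account,
they form a smooth stack of dimension $g-1-s(a+s)$.

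The class of (\ref{HN}) is an element $e\in H^1(M\otimes N^{-1})=H^0(N^2)^\vee$. The
coboundary map $H^0(N)\to H^1(M)=H^0(N)^\vee$ is the symmetric form
$(u,v)\mapsto e(uv)$, and $t$ is its corank. As $\deg N\leq g-2$, Theorem
\ref{known} (2) shows that the linear map
$$H^0(N^2)^\vee\to\bigl(\Sym^2H^0(N)\bigr)^\vee$$
is surjective for every $M$. So the condition of having corank $t$ defines a nonempty
smooth locus of codimension $\binom{t+1}{2}$. We find
$$\dim\cS_{a,s,t}=2g-2-2a-s(a+s)-\binom{t+1}{2},$$
and we subtract this number from $3g-3$.
\end{proof}

\begin{lem}\label{numerical}
Suppose that $\cS_{a,s,t}$ is nonempty and that $a+s+t\geq r+1$. Then
$$\gamma(a,s,t)\geq\min\Bigl\{\binom{r+2}{2},\ g+2r+1\Bigr\}.$$
If $g<\binom{r}{2}$, then equality holds only for $(a,s,t)=(r+1,0,0)$.
\end{lem}

\begin{proof}
With $n:=a+s+t$, we rewrite the codimension as
\begin{equation}\label{beta}
\gamma(a,s,t)=g-1+2n+\beta,\qquad \beta:=s(a+s-2)+\frac{t(t-3)}{2}.
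\end{equation}
If $s=0$, then $\beta=0$. If $s\geq 1$, then $s(a+s-2)\geq 1$ unless $a=s=1$, whereas
$t(t-3)/2\geq -1$. Hence $\beta\geq 0$, and $\gamma(a,s,t)\geq g+2r+1$, for all types
except $(1,1,1)$. For that type $r\leq 2$, and
$\gamma(1,1,1)=g+4\geq 6\geq\binom{r+2}{2}$.

Assume now that $g<\binom{r}{2}$. Then $r\geq 3$ and the minimum is $g+2r+1$. Equality
forces $n=r+1\geq 4$ and $\beta=0$. If $s\geq 1$, this leaves only the type $(2,1,1)$,
with $r=3$. But then $g\geq s(a+s)=3=\binom{r}{2}$, a contradiction.
\end{proof}

\begin{lem}\label{kernel}
For a bundle $E$ as in (\ref{HN}), the kernel of $\nu_E$ equals the kernel of
$\Sym^2H^0(M)\to H^0(M^2)$.
\end{lem}

\begin{proof}
Let $U\subset H^0(N)$ be the image of $H^0(E)$. The subbundle $M$ induces three-step
filtrations on the source and the target of $\nu_E$. The graded pieces of $\nu_E$ are the
multiplication maps
$$\Sym^2H^0(M)\to H^0(M^2),\qquad H^0(M)\otimes U\to H^0(K_C),\qquad
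\Sym^2U\to H^0(N^2).$$
The last two are injective by Theorem \ref{known} (1) and (2). So $\Ker(\nu_E)$ is
contained in the first step $\Sym^2H^0(M)$.
\end{proof}

\section{The dimension of the Prym-Brill-Noether loci}\label{sec:dim}

We begin with two lower bounds, which hold for every cover. The first one is known, see
\cite{Ka} and the class computation in \cite{Bu}. We recall the argument, which follows
De Concini and Pragacz \cite{DP}.

\begin{lem}\label{existence}
If $\binom{r+2}{2}\leq g+k-1$, then $V^r(\pi)$ is nonempty, of codimension at most
$\binom{r+2}{2}$.
\end{lem}

\begin{proof}
Choose a reduced divisor $A$ of large degree on $C$, disjoint from $B$. For
$E=\pi_*L$, the sum of the residues of $u\wedge v$ is a symplectic form on
$E(A)/E(-A)$. The subspaces $W:=H^0(E(A))$ and $W':=E/E(-A)$ are Lagrangian, and
$W\cap W'=H^0(E)$, see \cite{Muk}. This exhibits $V^r(\pi)$ as a Lagrangian degeneracy
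locus, which gives the bound on the codimension.

We normalize the Poincar\'e bundle so that its restrictions to the fibres
$\{x\}\times P_\pi$ are algebraically trivial and the symplectic form takes values in
$\OO_{P_\pi}$. Up to numerical equivalence, one then has $c(W')=1$ and
$c(W^\vee)=e^{\theta}$, where $\theta$ is the restriction of the theta class of $X$
\cite[Chapter VII]{ACGH}. By \cite{FP}, a Lagrangian degeneracy locus which is empty or
of the expected codimension has as its class the Schur $Q$-polynomial indexed by
$(r+1,r,\ldots,1)$. Evaluated at $e^\theta$, this polynomial equals
$$\prod_{i=1}^{r+1}\frac{1}{i!}\ \prod_{1\leq i<j\leq r+1}\frac{j-i}{j+i}\ \cdot\
\theta^{\binom{r+2}{2}}.$$
This class is nonzero because $\theta$ is ample. So $V^r(\pi)$ cannot be empty.
\end{proof}

\begin{lem}\label{pullback}
If $k\geq 2r+2$, then the locus
$$T^r(\pi):=\{\pi^*M(D)\in P_\pi:\ \deg M=g+r,\ D\geq 0\}$$
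is contained in $V^r(\pi)$ and has dimension $k-2r-2$.
\end{lem}

\begin{proof}
The inclusion follows from Riemann-Roch on $C$. The divisor $D$ has degree $k-2r-2$, and
the norm condition reads $M^2=K_C\otimes\eta(-\pi_*D)$. This has $2^{2g}$ solutions $M$
for each $D$, so the pairs $(M,D)$ form a variety of dimension $k-2r-2$.

A general $D$ contains no fibre of $\pi$. Then $M$ is saturated in the direct image of
$L=\pi^*M(D)$, so it is the destabilizing subbundle, and it is determined by $L$. A
general $D$ also satisfies $h^0(X,\OO_X(D))=1$, because $X$ has genus $2g-1+k$. Hence $L$
determines $D$ as well.
\end{proof}

We now combine the two preceding sections. The following statement makes no assumption on
$k$, and it contains Theorem \ref{main}.

\begin{thm}\label{allk}
Let $\pi$ be a general double cover, with $2k>0$ branch points, of a general curve of
genus $g\geq 2$. Denote by $\delta$ the right hand side of (\ref{true}). Then
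$$\dim V^r(\pi)\leq\max\{\delta,\ 3g-4-2k\},$$
and $\dim V^r(\pi)\geq\delta$ whenever $\delta\geq 0$. If $2k\geq 3g-3$ and
$g<\binom{r}{2}$, then every component of $V^r(\pi)$ of dimension $\delta$ lies in
$T^r(\pi)$.
\end{thm}

\begin{proof}
The lower bound follows from Lemmas \ref{existence} and \ref{pullback}.

Since $\cP$ is of finite type, the image of $\tau$ meets only finitely many of the
strata $\cS_n$ and $\cS_{a,s,t}$. So Corollary \ref{transverse} applies to all of them
simultaneously. The set $V^r(\pi)\setminus Z_\pi$ is the union of the loci
$P_\pi(\cS_n)$ with $n\geq r+1$ and the loci $P_\pi(\cS_{a,s,t})$ with
$a+s+t\geq r+1$. The former have codimension at least $\binom{r+2}{2}$. The latter are
estimated in Lemmas \ref{count} and \ref{numerical}. Therefore
$$\dim\bigl(V^r(\pi)\setminus Z_\pi\bigr)\leq
g+k-1-\min\Bigl\{\binom{r+2}{2},\ g+2r+1\Bigr\}=\delta.$$
Together with Lemma \ref{Z}, this gives the upper bound.

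Under the final hypotheses $Z_\pi$ is empty. By the equality case of Lemma
\ref{numerical}, at a general point $L$ of a component of dimension $\delta$ the bundle
$\pi_*L$ has type $(r+1,0,0)$. The inclusion $M\subset\pi_*L$ gives a nonzero map
$\pi^*M\to L$, so $L\in T^r(\pi)$.
\end{proof}

\section{The Petri map and components of excess dimension}\label{sec:excess}

The transversality in Corollary \ref{transverse} allows us to compare the Petri maps on
$X$ and on $C$.

\medskip

\noindent\emph{Proof of Theorem \ref{petri}.}
Let $E=\pi_*L$. The differential of $\tau|_{P_\pi}$ at $L$ is the map
$H^1(C,\eta^{-1})\to H^1(C,\ad(E))$ induced by $\varphi$. Its transpose is
$$\lambda:H^0(C,\ad(E)\otimes K_C)\to H^0(C,K_C\otimes\eta),\qquad
\psi\mapsto\tr(\varphi\psi).$$
Up to a nonzero constant, $\lambda$ sends $\nu_E(u^2)$ to $u\wedge\varphi(u)=\Nm(u)$.
Thus $\mu_L$ is proportional to $\lambda\circ\nu_E$.

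Let $\cS$ be the stratum containing $E$. It is smooth and $h^0$ is constant along it, so
the image of $\nu_E$ lies in the conormal space of $\cS$ at $E$. Since $Z_\pi$ is empty,
Corollary \ref{transverse} says that $\lambda$ is injective on this conormal space. Hence
$\Ker(\mu_L)=\Ker(\nu_E)$. We conclude by Theorem \ref{known} (3) and Lemma
\ref{kernel}.
\hfill$\Box$

\medskip

To produce components, we need to know that a general Prym variety meets a given
unstable stratum.

\begin{lem}\label{dominant}
Let $E\in\Bun$ be unstable of type $(a,s,t)$. If $k$ is sufficiently large in terms of
$g$ and $a$, then for general $\pi$ there exists $L\in P_\pi$ with $\pi_*L\cong E$.
\end{lem}

\begin{proof}
The bundle $F:=\ad(E)$ is an iterated extension of line bundles of degrees $2a$, $0$ and
$-2a$. So $h:=h^0(F\otimes K_C)$ is at most $3(2g-1+2a)$, and a nonzero section $\psi$ of
$F\otimes K_C$ has at most $2g-2+2a$ zeros. Set $m:=h+2g-2+2a$, assume that
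$k\geq 2g-1+2a+m$, and fix any $\eta\in\Pic^k(C)$.

The sections of $F\otimes\eta$ take arbitrary values at any $m$ distinct points. Hence,
for each $\psi\neq 0$, the equation $\tr(\varphi\psi)=0$ imposes at least $h$ linear
conditions on $\varphi\in H^0(F\otimes\eta)$. As $[\psi]$ varies in a projective space of
dimension $h-1$, a general $\varphi$ satisfies $H^0(\varphi^\perp\otimes K_C)=0$. Since
$F\otimes\eta$ is globally generated, a general $\varphi$ also vanishes nowhere and is
transverse to the bundle of nilpotent cones. That is, $\det\varphi$ has simple zeros.

For such a $\varphi$, the trace pairing gives an exact sequence
$$0\to\varphi^\perp\otimes\eta\to F\otimes\eta\to\eta^2\to 0.$$
The bundle $\varphi^\perp$ has rank two and determinant $\eta^{-1}$. So
$H^1(\varphi^\perp\otimes\eta)$ is dual to $H^0(\varphi^\perp\otimes K_C)=0$, and
$H^0(F\otimes\eta)\to H^0(\eta^2)$ is surjective. Up to sign, this map is the
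differential of the determinant at $\varphi$. Therefore a general section of $\eta^2$ is
of the form $-\det\varphi$. As $\eta$ was arbitrary, the spectral correspondence gives
the result.
\end{proof}

\noindent\emph{Proof of Theorem \ref{components}.}
We take $k$ so large that $2k\geq 3g-3$ and that Lemma \ref{dominant} applies for all
$a\leq r+1$. Put $a:=r+1-2s\geq 1$. By (\ref{beta}), a type with $a'+s'+t'=r+1$ has
codimension
$$\gamma(a',s',t')=g+2r+1+\beta(s',t'),\qquad
\beta(s',t'):=s'(r-1-t')+\frac{t'(t'-3)}{2}.$$
In particular $\gamma(a,s,s)=\gamma_s$. The stratum $\cS_{a,s,s}$ is nonempty, because
$s(a+s)=s(r+1-s)\leq g$. By Lemma \ref{dominant} and Corollary \ref{transverse}, the
locus $P_\pi(\cS_{a,s,s})$ has a component $Y$ of codimension $\gamma_s$.

Let $Y'$ be a component of $V^r(\pi)$ containing $Y$. Its codimension is less than
$\binom{r+2}{2}$, so its general point has an unstable direct image, of some type
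$(a',s',t')$. Semicontinuity of the number of sections and of the instability gives
$a'+s'+t'=r+1$ and $a'\leq a$. Thus $t'\leq s'$ and $2s\leq s'+t'\leq r$. It suffices to
show that $\beta(s',t')\geq\beta(s,s)$, since then $\dim Y'\leq\dim Y$, and $Y'$ is the
closure of $Y$.

The function $\beta(s',t')$ increases with $s'$, because $t'\leq r/2$. For $r\geq 5$, the
function $\beta(x,x)=x(2r-5-x)/2$ is strictly increasing on the integers
$0\leq x\leq r/2$. If $t'\geq s$, it follows that
$\beta(s',t')\geq\beta(t',t')\geq\beta(s,s)$. If $t'=s-j$ with $j>0$, then
$s'\geq s+j$, and
$$\beta(s',t')-\beta(s,s)\geq\beta(s+j,s-j)-\beta(s,s)
=j\Bigl(r-s+\frac{3j+1}{2}\Bigr)>0.$$
This completes the proof.
\hfill$\Box$

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BNR]{BNR} A. Beauville, M.S. Narasimhan and S. Ramanan, \emph{Spectral curves
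and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[Be]{Be} A. Bertram, \emph{An existence theorem for Prym special divisors},
Invent. Math. \textbf{90} (1987), 669--671.

\bibitem[BF]{BF} A. Bertram and B. Feinberg, \emph{On stable rank two bundles with
canonical determinant and many sections}, in: Algebraic geometry (Catania 1993/Barcelona
1994), Dekker, 1998, 259--269.

\bibitem[Bu]{Bu} A. Bud, \emph{Prym-Brill-Noether theory for ramified double covers},
arXiv:2411.00716.

\bibitem[DP]{DP} C. De Concini and P. Pragacz, \emph{On the class of Brill-Noether loci
for Prym varieties}, Math. Ann. \textbf{302} (1995), 687--697.

\bibitem[FP]{FP} W. Fulton and P. Pragacz, \emph{Schubert varieties and degeneracy loci},
Lecture Notes in Math. \textbf{1689}, Springer, 1998.

\bibitem[Gi]{Gi} D. Gieseker, \emph{Stable curves and special divisors: Petri's
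conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J.
\textbf{54} (1987), 91--114.

\bibitem[HP]{HP} \emph{Three approaches to pointed and ramified
Hurwitz-Prym-Brill-Noether theory}, arXiv:2612.45882.

\bibitem[Je]{Je} D. Jensen, \emph{Prym-Brill-Noether theory for general covers},
arXiv:2607.01173.

\bibitem[Ka]{Ka} V. Kanev, \emph{Special line bundles on curves with involution},
Math. Z. \textbf{222} (1996), 213--229.

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill-Noether-Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Muk]{Muk} S. Mukai, \emph{Vector bundles and Brill-Noether theory}, in: Current
topics in complex algebraic geometry, MSRI Publ. \textbf{28}, 1995, 145--158.

\bibitem[Mum]{Mum} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis,
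Academic Press, 1974, 325--350.

\bibitem[Te1]{Te1} M. Teixidor i Bigas, \emph{Injectivity of the symmetric map for line
bundles}, Manuscripta Math. \textbf{112} (2003), 511--517.

\bibitem[Te2]{Te2} M. Teixidor i Bigas, \emph{Petri map for rank two bundles with
canonical determinant}, Compositio Math. \textbf{144} (2008), 705--720.

\bibitem[We]{We} G. Welters, \emph{A theorem of Gieseker-Petri type for Prym varieties},
Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 671--683.

\end{thebibliography}

\end{document}
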